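\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathscr{R}^{\perp}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{A Short Proof of Analyticity for the Subcritical and Critical
Quasi-Geostrophic Equations in Besov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove the Gevrey estimate of Bae, Biswas and Tadmor,
\[
\sup_{t>0}\big\|e^{\kappa t^{1/\gamma}\Lambda_1}\theta(t)\big\|_{\dot B^{2/p+1-\gamma}_{p,q}}<\infty ,
\]
by one fixed point argument for all $1\le\gamma\le2$. The Gevrey operator is a
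sum of nine averaged complex translations, and a translation respects products.
For $\gamma=1$ we obtain their theorem with a larger radius and without
smallness in $\dot H^1$. For $\gamma>1$ the data may be large. We then obtain
$\kappa=1$ outside one compact time interval, on which $\kappa$ depends on the
data. An example shows that the constant in the large data estimate must depend
on the data.
\end{abstract}

\section{Introduction and statement of main results}\label{sec:1}

This paper concerns the space analyticity of solutions of the dissipative
quasi-geostrophic equations, which govern the surface temperature $\theta$ of a
rapidly rotating stratified fluid. On $\R^2$ they read
\begin{equation}\label{qg}
\theta_t+v\cdot\nabla\theta+\Lambda^\gamma\theta=0,\qquad
v=\Rp\theta=(-\mathscr R_2\theta,\mathscr R_1\theta),\qquad \theta(0)=\theta_0 .
\end{equation}
Here $\Lambda^\gamma$ and $\mathscr R_l$ have symbols $|\xi|^\gamma$ and
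$i\xi_l/|\xi|$, and $\theta_0$ is real. We treat the critical case $\gamma=1$
and the usual subcritical range $1<\gamma\le2$, in which the maximum principle
holds. We take the pair $u=(\theta,v)$ as the unknown. A \emph{mild solution} is
a solution of
\begin{equation}\label{mild}
u(t)=e^{-t\Lambda^\gamma}u_0-\int_0^te^{-(t-s)\Lambda^\gamma}Q(u\otimes u)(s)\,ds,
\qquad Q(u\otimes u')=(I,\Rp)\,\nabla\cdot(v\theta'),
\end{equation}
where $u_0=(\theta_0,v_0)$ and $v_0=\Rp\theta_0$. The relation $v=\Rp\theta$
follows from \eqref{mild}. The symbol of $Q$ is homogeneous of degree one and
smooth away from the origin. The scaling
$\lambda^{\gamma-1}\theta(\lambda^\gamma t,\lambda x)$ preserves \eqref{qg}, and
the corresponding \emph{critical spaces} of data include $L^{p_1}$ and
$\dot B^\sigma_{p,q}$, where throughout
\[
p_1=\frac2{\gamma-1},\qquad \sigma=\frac2p+1-\gamma,\qquad
1\le p\le p_1,\qquad 1\le q\le\infty .
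\]

Analyticity for $\gamma>1$ and data in $L^{p_1}$ was proved by Dong and Li
\cite{DL}, who estimate derivatives of all orders. Iwabuchi \cite{Iw} estimates
all derivatives in the critical case. Bae, Biswas and Tadmor \cite{BBT} follow
instead the Gevrey method of Foias and Temam \cite{FT}, and estimate
$e^{\kappa t^{1/\gamma}\Lambda_1}\theta$, where $\Lambda_1$ has symbol
$|\xi_1|+|\xi_2|$. Their main tool is Lemari\'e-Rieusset's decomposition
\cite{LR} of the bilinear operator
$e^{a\Lambda_1}(e^{-a\Lambda_1}f\,e^{-a\Lambda_1}g)$ into singular integrals,
which are bounded on $L^p$ for $1<p<\infty$. Bilinear Gevrey estimates are also
used in \cite{BB} and, for $\gamma<1$, in \cite{BMS,Li}.

Our goal is a proof in which no bilinear multiplier appears. The idea is as
follows. Let $D=-i\nabla$. Since $e^{|x|}=e^x+e^{-x}-e^{-|x|}$,
\begin{equation}\label{key}
e^{a\Lambda_1}=\prod_{l=1}^2\Big(e^{aD_l}+e^{-aD_l}-e^{-a|D_l|}\Big).
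\end{equation}
The operator $e^{-a|D_l|}$ is an average against the Poisson kernel. It is
therefore enough to estimate the nine functions
\[
w(t)=e^{t^{1/\gamma}y\cdot D}u(t),\qquad y\in\{0,\pm\kappa\}^2 .
\]
But $e^{y\cdot D}$ is the translation $f(x)\mapsto f(x-iy)$, which respects
products. Hence $w$ solves \eqref{mild} with the same nonlinearity and a slightly
different linear propagator, and the existence proof applies to $w$ as it stands.

Complex translations were used for the Navier--Stokes equations in $L^p$ by
Gruji\'c and Kukavica \cite{GK}, whose method is the closest to ours; see also
the parameter trick of Angenent \cite{An}. Time-weighted norms go back to Kato
and Weissler \cite{We}. For $\gamma=1$, mild solutions in a space close to
$L^\infty$ were constructed by Marchand and Lemari\'e-Rieusset \cite{ML}, and
smallness of $(\theta,v)$ in $L^\infty$ is used to propagate Besov norms in
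\cite{Bae,BBT}. What we add is the use of \eqref{key}, which is valid in every
$L^p$ and loses no radius, and a choice of norms that covers both cases at once.

\subsection{Subcritical case: $\gamma>1$}

\begin{theorem}[Analyticity]\label{thm:sub}
Let $1<\gamma\le2$, $\alpha\ge0$ and $\theta_0\in L^{p_1}$. There are a global
mild solution and numbers $0<T_0\le T_1<\infty$, $0<\kappa_0\le1$ and $M$ with
the following property. Set $\kappa(t)=\kappa_0$ on $[T_0,T_1]$ and $\kappa(t)=1$
elsewhere. Then $\Theta(t)=e^{\kappa(t)t^{1/\gamma}\Lambda_1}\theta(t)$ satisfies
\begin{equation}\label{G}
\sup_{t>0}\Big[\|\Theta(t)\|_{L^{p_1}}+t^{1-1/\gamma}\|\Theta(t)\|_{L^\infty}\Big]<\infty
\end{equation}
and, if $\theta_0\in\dot B^\sigma_{p,q}$,
\begin{equation}\label{K}
\sup_{t>0}\Big[\|\Theta(t)\|_{\dot B^\sigma_{p,q}}
+t^{\alpha/\gamma}\|\Theta(t)\|_{\dot B^{\sigma+\alpha}_{p,q}}\Big]
\le M\|\theta_0\|_{\dot B^\sigma_{p,q}} .
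\end{equation}
If $\|\theta_0\|_{L^{p_1}}$ is below a constant depending only on $\gamma$, then
$\kappa\equiv1$ and $M$ depends only on $\gamma$ and $\alpha$.
\end{theorem}

In particular
$\sup_{t>0}\|e^{\kappa_0t^{1/\gamma}\Lambda_1}\theta(t)\|_{\dot B^\sigma_{p,q}}<\infty$
for data of any size. This is the estimate announced in the abstract of
\cite{BBT}. In \cite[Section 1.1.2]{BBT}, the bound \eqref{K} is stated on
$(0,T]$, for a restricted range of $\alpha$, with $\kappa\equiv1$ and with $C2^T$
in place of $M$. With $C$ independent of the data that statement is false, even
without the Gevrey operator.

\begin{proposition}\label{prop:ex}
Let $1<\gamma<2$ and $1\le p<2/\gamma$. For every $C$ there are
$\theta_0\in C_c^\infty$ and $t\le1$ such that
$\|\theta(t)\|_{\dot B^\sigma_{p,q}}>C\|\theta_0\|_{\dot B^\sigma_{p,q}}$.
\end{proposition}

\begin{remark}\rm
Theorem \ref{thm:sub} removes the growth in $T$ and the restriction on $\alpha$.
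It gives less than the statement in \cite{BBT} in one further respect: for large
data we do not prove that $\kappa_0$ can be taken equal to $1$, and we do not know
whether it can. The argument of \cite[Section 3.2.1]{BBT} does not give this
either. It continues the solution by restarting from $\theta(T_0/2)$, and the
Gevrey weight then restarts from radius zero. For related models in which the
radius fails to grow, see \cite{CLNZ}.
\end{remark}

\subsection{Critical case: $\gamma=1$}

\begin{theorem}[Analyticity]\label{thm:crit}
Let $\gamma=1$ and $0<\kappa<1/\sqrt2$. There is $\epsilon_0>0$ such that, if
$\|\theta_0\|_{L^\infty}+\|v_0\|_{L^\infty}\le\epsilon_0$, then there is a global
mild solution, and $(\Theta,V)=e^{\kappa t\Lambda_1}(\theta,v)$ satisfies
\begin{align}
\|\Theta\|_{L^\infty_tL^\infty}+\|V\|_{L^\infty_tL^\infty}
&\lesssim\|\theta_0\|_{L^\infty}+\|v_0\|_{L^\infty},\label{c1}\\
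\|\Theta\|_{\tilde L^\infty_t\dot B^{2/p}_{p,q}}+\|\Theta\|_{\tilde L^1_t\dot B^{2/p+1}_{p,q}}
&\lesssim\|\theta_0\|_{\dot B^{2/p}_{p,q}}\qquad(1\le p,q\le\infty),\label{c2}\\
\|\Theta\|_{L^\infty_t\dot H^1}+\|\Theta\|_{L^2_t\dot H^{3/2}}
&\lesssim\|\theta_0\|_{\dot H^1},\label{c3}
\end{align}
whenever the right-hand sides are finite.
\end{theorem}

Writing $\theta=e^{-\kappa t\Lambda_1}\Theta$ gives, as in \cite{BBT}, the decay
$\|\nabla^k\theta(t)\|\le C_kt^{-k}$ in each of $L^\infty$, $\dot H^1$ and
$\dot B^{2/p}_{p,q}$ that contains $\theta_0$.

\begin{remark}\rm
(1) The theorem of \cite[Section 1.2.2]{BBT} is the case $\kappa=1/4$, under the
additional hypothesis that $\|\theta_0\|_{\dot H^1}$ is small.

\noindent(2) The proofs of the two theorems use no earlier existence theorem, no
Oseen kernel, no Kato--Ponce inequality and no Gevrey energy estimate. The maximum
principle is needed only to continue large subcritical solutions. Proposition
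\ref{prop:ex} is not used in either proof.
\end{remark}

\section{Notations: Littlewood--Paley decomposition and complex translations}\label{sec:2}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$. In Sections
\ref{sec:2}--\ref{sec:5}, the constants in $\lesssim$ and the constants $C,c>0$
depend only on $\gamma$, $\kappa$ and, where it appears, $\alpha$.

Fix a smooth radial $\chi$ that equals $1$ for $|\xi|\le1/2$ and $0$ for
$|\xi|\ge1$. Let $S_j=\chi(2^{-j}D)$, $\Delta_j=S_{j+1}-S_j$, and
\[
\|f\|_{\dot B^s_{p,q}}=\big\|2^{js}\|\Delta_jf\|_p\big\|_{l^q(\mathbb Z)},\qquad
\|f\|_{\tilde L^m_t\dot B^s_{p,q}}=\big\|2^{js}\|\Delta_jf\|_{L^m(0,\infty;L^p)}\big\|_{l^q(\mathbb Z)} .
\]
For bounded functions, $v=\Rp\theta$ means that $\Delta_jv=\Rp\Delta_j\theta$ for
all $j$. We use Bernstein's inequalities \cite[Chapter 2]{BCD}: for
$1\le p\le m\le\infty$,
\begin{equation}\label{bern}
\|\Delta_jf\|_m\lesssim2^{2j(\frac1p-\frac1m)}\|\Delta_jf\|_p,\qquad
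\|h(2^{-j}D)\Delta_jf\|_p\lesssim\|h\|_{C^4(\frac14\le|\xi|\le4)}\|\Delta_jf\|_p .
\end{equation}
The operators $e^{-t\Lambda^\gamma}$ and $e^{-a|D_l|}$ are convolutions with
probability measures. The kernel $\prod_l a/(\pi(a^2+x_l^2))$ of
$e^{-a\Lambda_1}$ has $k$-th derivatives of size $C_ka^{-k}$ in $L^1$, so that
\begin{equation}\label{smooth}
\|e^{-a\Lambda_1}f\|_{\dot B^{s+\alpha}_{p,q}}\lesssim a^{-\alpha}\|f\|_{\dot B^s_{p,q}}
\qquad(\alpha\ge0).
\end{equation}

We need one standard product estimate. For bounded $f,g$ and $S=S_{j-3}$, write
$fg=(f-Sf)g+Sf\,(g-Sg)+Sf\,Sg$. The last term is annihilated by $\Delta_j$.
Hence, for $1\le p\le\infty$,
\begin{equation}\label{prod}
\|\Delta_j(fg)\|_p\lesssim\sum_{k\ge j-3}
\Big(\|g\|_\infty\|\Delta_kf\|_p+\|f\|_\infty\|\Delta_kg\|_p\Big).
\end{equation}

Finally, let $A$ be $e^{y\cdot D}$ with $y\in\R^2$, or $e^{a\Lambda_1}$ with
$a>0$. Then $AS_n$ has an integrable kernel, in the second case by \eqref{key}.
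For bounded $f$ and $F$, we write $Af=F$ if $AS_nf=S_nF$ for all $n$. In the
first case this says that $\hat F=e^{y\cdot\xi}\hat f$ as distributions. In the
second it says that $f=e^{-a\Lambda_1}F$.

\begin{lemma}\label{lem:shift}
Let $f$ and $g$ be bounded.

\noindent(1) If $e^{y\cdot D}f$ and $e^{y\cdot D}g$ are bounded, then
$e^{y\cdot D}(fg)=(e^{y\cdot D}f)(e^{y\cdot D}g)$.

\noindent(2) If $e^{y\cdot D}f$ is bounded for all $y\in\{0,\pm a\}^2$, then
$e^{a\Lambda_1}f=\sum_y\pm\,\mu_y*e^{y\cdot D}f$, where the nine $\mu_y$ are
probability measures.
\end{lemma}

\pf (1) For $S_nf$ and $S_ng$, this is the identity
$e^{y\cdot(\xi+\eta)}=e^{y\cdot\xi}e^{y\cdot\eta}$ in a convolution of compactly
supported distributions. As $n\to\infty$, the products $S_nf\,S_ng$ and
$(S_ne^{y\cdot D}f)(S_ne^{y\cdot D}g)$ converge boundedly almost everywhere, so
the relation between their Fourier transforms passes to the limit.
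(2) Expand \eqref{key} and apply it to $S_nf$. \epf

\section{The fixed point argument}\label{sec:3}

Let $1\le\gamma\le2$ and $\kappa>0$, with $\kappa<1/\sqrt2$ if $\gamma=1$. For
$y\in\{0,\pm\kappa\}^2$ we consider the translated equation
\begin{equation}\label{shifted}
w(t)=U(t,0)u_0-\B(w,w)(t),\qquad
\B(w,w')(t)=\int_0^tU(t,s)Q(w\otimes w')(s)\,ds,
\end{equation}
where
\[
U(t,s)=\exp\big((t^{1/\gamma}-s^{1/\gamma})\,y\cdot D-(t-s)\Lambda^\gamma\big).
\]
For $y=0$ this is \eqref{mild}. The propagator obeys the same bounds as the
fractional heat semigroup.

\begin{lemma}\label{lem:lin}
For $0\le s<t$ and $1\le p\le\infty$,
\begin{equation}\label{lin}
\|\Delta_jU(t,s)f\|_p+2^{-j}\|\Delta_jU(t,s)Qf\|_p\lesssim e^{-c(t-s)2^{\gamma j}}\|\Delta_jf\|_p .
\end{equation}
The kernels of $U(t,s)$ and $U(t,s)Q$ have $L^1$ norms $\lesssim1$ and
$\lesssim(t-s)^{-1/\gamma}$, respectively.
\end{lemma}

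\pf Let $\rho=(t-s)^{1/\gamma}$. Since $0\le t^{1/\gamma}-s^{1/\gamma}\le\rho$,
we have $U(t,s)=h(\rho D)$, where
\[
h(\xi)=e^{y'\cdot\xi-|\xi|^\gamma}\lesssim e^{-c|\xi|^\gamma},\qquad |y'|\le\sqrt2\,\kappa .
\]
On $\frac14\le|\xi|\le4$, each derivative of $\xi\mapsto h(\lambda\xi)$ costs a
factor $C(1+\lambda^\gamma)$, which is absorbed by decreasing $c$. Thus
\eqref{bern} with $\lambda=2^j\rho$ gives \eqref{lin}. Summing the dyadic pieces
gives the bound for $U(t,s)Q$. For $U(t,s)$, sum over $j\ge J$, where
$1\le2^J\rho<2$. What remains is $e^{-(t-s)\Lambda^\gamma}e^{\rho y'\cdot D}S_J$,
and after rescaling by $2^J$ the symbol of $e^{\rho y'\cdot D}S_J$ stays in a
bounded subset of $C_c^\infty$. \epf

Let $0<T\le\infty$, and set
\[
r=\frac3{\gamma-1},\qquad \beta=1-\frac1\gamma-\frac2{r\gamma}=\frac{\gamma-1}{3\gamma}.
\]
We solve \eqref{shifted} in the Banach space with norm
\[
\|w\|_X=\sup_{0<t<T}\Big[t^{1-\frac1\gamma}\|w(t)\|_\infty
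+t^{\beta+\frac1{2\gamma}}\|w(t)\|_{\dot B^{1/2}_{r,\infty}}\Big],
\]
and we measure Besov regularity by $\|w\|_E=\|2^{j\sigma}E_j(w)\|_{l^q}$, where
\[
E_j(w)=\sup_{0<t<T}\|\Delta_jw(t)\|_p+2^j\int_0^T\|\Delta_jw(t)\|_p\,t^{\frac1\gamma-1}dt .
\]
For $\gamma=1$ we have $r=p_1=\infty$ and $\beta=0$.

\begin{proposition}\label{prop:main}
There are $\epsilon_0,\delta>0$, depending only on $\gamma$ and $\kappa$, with
the following property. Let $u_0=(\theta_0,v_0)\in L^{p_1}$, and suppose that
\begin{equation}\label{small}
u_0=f+g,\qquad \epsilon:=\|f\|_{p_1}+T^\beta\|g\|_r\le\epsilon_0 ,
\end{equation}
where $g$ is absent if $T=\infty$. Then \eqref{mild} has exactly one solution on
$(0,T)$ with $\|u\|_X\le\delta$. The function
$W(t)=e^{\kappa t^{1/\gamma}\Lambda_1}u(t)$, and hence also $u$, satisfies
\begin{equation}\label{concl}
\|W\|_X\lesssim\epsilon,\qquad \|W\|_E\lesssim\|\theta_0\|_{\dot B^\sigma_{p,q}},\qquad
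\text{and, if $\gamma>1$,}\quad\sup_{0<t<T}\|W(t)\|_{p_1}\lesssim\|u_0\|_{p_1}.
\end{equation}
\end{proposition}

The proof takes up the rest of this section. By \eqref{lin},
\begin{equation}\label{duh}
\|\Delta_j\B(w,w')(t)\|_p\lesssim\int_0^t2^je^{-c(t-s)2^{\gamma j}}\|\Delta_j(w\otimes w')(s)\|_p\,ds
\qquad(1\le p\le\infty).
\end{equation}

\subsection{Estimation in $X$}

We claim that
\begin{equation}\label{X}
\|\B(w,w')\|_X\lesssim\|w\|_X\|w'\|_X,\qquad \|U(\cdot,0)u_0\|_X\lesssim\epsilon .
\end{equation}
Put $\lambda_j=2^jt^{1/\gamma}$. If $z=\sum_j\Delta_jz$, then \eqref{bern} gives
\begin{equation}\label{crit}
\|z\|_X\lesssim\sup_{0<t<T}\Big[\sum_j\lambda_j^{2/r}\,t^\beta\|\Delta_jz(t)\|_r
+\sup_j\lambda_j^{1/2}\,t^\beta\|\Delta_jz(t)\|_r\Big].
\end{equation}
This applies to $z=\B(w,w')$, because the kernel of $U(t,s)Q$ is the sum in $L^1$
of its dyadic pieces. Let $\|w\|_X=\|w'\|_X=1$. By \eqref{prod},
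\[
\|\Delta_j(w\otimes w')(s)\|_r\lesssim2^{-j/2}s^{-b},\qquad b=1+\beta-\frac1{2\gamma}\in(0,1).
\]
Splitting the integral at $t/2$ shows that
$\int_0^te^{-c(t-s)2^{\gamma j}}s^{-b}ds\lesssim t^{1-b}/(1+\lambda_j^\gamma)$.
So \eqref{duh} yields
\[
t^\beta\|\Delta_j\B(w,w')(t)\|_r\lesssim\frac{\lambda_j^{1/2}}{1+\lambda_j^\gamma}.
\]
The sum in \eqref{crit} is bounded because $0<\frac12+\frac2r<\gamma$, and the
supremum is bounded because $\gamma\ge1$. This proves the first claim, and shows
that the integral defining $\B$ converges absolutely.

For the linear term, \eqref{lin}, \eqref{bern} and \eqref{small} give
\[
t^\beta\|\Delta_jU(t,0)u_0\|_r\lesssim
e^{-c\lambda_j^\gamma}\big(\lambda_j^{\gamma\beta}\|f\|_{p_1}+t^\beta\|g\|_r\big)
\lesssim\epsilon\,e^{-c\lambda_j^\gamma/2}.
\]
If $\gamma>1$, then $r<\infty$ and \eqref{crit} gives the second claim. If
$\gamma=1$, the same bound controls the Besov part of the norm, and
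$\|U(t,0)u_0\|_\infty\lesssim\epsilon$ by Lemma \ref{lem:lin}.

\subsection{Estimation in $E$ and $L^{p_1}$}

Since $t^{1/\gamma-1}\le(t-s)^{1/\gamma-1}$, we have
$\int_s^\infty2^je^{-c(t-s)2^{\gamma j}}t^{1/\gamma-1}dt\lesssim1$. Hence
$E_j(U(\cdot,0)u_0)\lesssim\|\Delta_ju_0\|_p\lesssim\|\Delta_j\theta_0\|_p$.
In the same way \eqref{duh}, Fubini's theorem and \eqref{prod} give
\[
E_j(\B(w,w))\lesssim2^j\int_0^T\|\Delta_j(w\otimes w)(s)\|_p\,ds
\lesssim\|w\|_X\sum_{k\ge j-3}2^{j-k}E_k(w),
\]
where we used $\|w(s)\|_\infty\le s^{1/\gamma-1}\|w\|_X$. We multiply by
$2^{j\sigma}$ and apply Young's inequality in $l^q$. As $0\le\sigma\le2$, we obtain
\begin{equation}\label{E}
\|U(\cdot,0)u_0-\B(w,w)\|_E\lesssim\|\theta_0\|_{\dot B^\sigma_{p,q}}+\|w\|_X\|w\|_E .
\end{equation}
If $\gamma>1$, then $\int_0^t(t-s)^{-1/\gamma}s^{1/\gamma-1}ds$ is a finite
constant, and Lemma \ref{lem:lin} gives
\begin{equation}\label{L}
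\|U(t,0)u_0-\B(w,w)(t)\|_{p_1}\lesssim\|u_0\|_{p_1}+\|w\|_X\sup_{0<s<T}\|w(s)\|_{p_1}.
\end{equation}

\subsection{Conclusion of the proof}

For each of the nine values of $y$, let $w^y_0=0$ and
$w^y_{n+1}=U(\cdot,0)u_0-\B(w^y_n,w^y_n)$. Choose $\delta$, and then
$\epsilon_0$, small. By \eqref{X}, the iteration is a contraction of the ball
$\|w\|_X\le\delta$, and $\|w^y_n\|_X\lesssim\epsilon$. Let $w^y$ be the limit and
$u=w^0$. By \eqref{E}, \eqref{L} and induction, the iterates satisfy the bounds
\eqref{concl} uniformly in $n$. By Fatou's lemma, so does $w^y$.

Next, we have
\[
e^{t^{1/\gamma}y\cdot D}\,e^{-(t-s)\Lambda^\gamma}=U(t,s)\,e^{s^{1/\gamma}y\cdot D}.
\]
Lemma \ref{lem:shift}(1) and induction therefore give
$w^y_n(t)=e^{t^{1/\gamma}y\cdot D}w^0_n(t)$. For fixed $t$ the iterates converge
in $L^\infty$, so $w^y(t)=e^{t^{1/\gamma}y\cdot D}u(t)$. By Lemma
\ref{lem:shift}(2),
\[
W(t)=\sum_y\pm\,\mu_{y,t}*w^y(t)
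\]
with probability measures $\mu_{y,t}$. Convolution with these increases none of
the norms in \eqref{concl}. \epf

\section{Subcritical case: Proof of Theorem \ref{thm:sub}}\label{sec:4}

We use Proposition \ref{prop:main} with $\kappa=4$. The Riesz transforms are
bounded on $L^{p_1}$ and $L^r$, so in these spaces $u$ and $\theta$ have
comparable norms. If $\|\theta_0\|_{p_1}$ is small, we take $T=\infty$, and the
theorem follows from \eqref{concl} and \eqref{smooth}.

For large data we restart finitely many times, until the solution has become
small. Global existence and decay are known \cite{CF}, but the argument is short
and we include it. Let $v$ be real, divergence free, and bounded together with
its space derivatives on compact time intervals. Since $t^{-1/\gamma}$ is
integrable at $0$, the linear equation
\begin{equation}\label{drift}
\phi_t+v\cdot\nabla\phi+\Lambda^\gamma\phi=0
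\end{equation}
has a unique mild solution for data in $L^m$, $1\le m\le\infty$. The maximum
principle \cite{CC} states that $\|\phi(t)\|_m$ is nonincreasing.

\medskip\noindent{\bf Continuation.}
As $L^r\cap L^{p_1}$ is dense in $L^{p_1}$, condition \eqref{small} holds for
some $T=T_0>0$. The resulting solution is smooth in $x$ for $t>0$. At
$t_1=T_0/2$ it lies in $L^{p_1}\cap L^\infty\subset L^r$, and from then on
$\|\theta(t)\|_r$ cannot increase. Hence there is $0<\tau\le T_0/2$ such that
Proposition \ref{prop:main} applies, with $f=0$ and $T=2\tau$, successively at
all the times $t_n=t_1+(n-1)\tau$. Moving the origin of time forward does not
increase the $X$ norm, because the weights are increasing. By uniqueness in the
ball, the pieces agree where they overlap, and they form a global solution.

\medskip\noindent{\bf Decay.}
Let $\phi$ solve \eqref{drift} with this $v$ and with $\phi(t_1)\in C_c^\infty$.
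The energy identity gives
$\int_{t_1}^\infty\|\Lambda^{\gamma/2}\phi\|_2^2\,dt<\infty$. Together with the
maximum principle and Nash's inequality
\[
\|\phi\|_2^2\lesssim R^2\|\phi\|_1^2+R^{-\gamma}\|\Lambda^{\gamma/2}\phi\|_2^2\qquad(R>0),
\]
this shows that $\|\phi(t)\|_2\to0$. Since $\phi$ is bounded and
$2\le p_1<\infty$, also $\|\phi(t)\|_{p_1}\to0$. By density and the maximum
principle, the same holds for all data in $L^{p_1}$, and so for $\phi=\theta$.
Thus at some time $t_N$ Proposition \ref{prop:main} applies with $T=\infty$.

\medskip\noindent{\bf The radius.}
For $t<T_0$ let $s=0$. For $t\ge T_0$ let $s$ be the largest of $t_1,\dots,t_N$
with $s\le t-\tau$. In both cases $t$ belongs to the piece that starts at $s$.
Using \eqref{concl} at most $N+1$ times, we get
\[
\big\|e^{4(t-s)^{1/\gamma}\Lambda_1}\theta(t)\big\|_{\dot B^\sigma_{p,q}}
\le C^{N+1}\|\theta_0\|_{\dot B^\sigma_{p,q}} .
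\]
The same function is bounded in $L^{p_1}$ and is $O((t-s)^{1/\gamma-1})$ in
$L^\infty$. Set $T_1=2t_N$ and $\kappa_0=(\tau/T_1)^{1/\gamma}$. We have
$t-s\ge t/2$ outside $[T_0,T_1]$, and $t-s\ge\tau\ge\kappa_0^\gamma t$ on it.
Therefore $4(t-s)^{1/\gamma}\ge2\kappa(t)t^{1/\gamma}$ for all $t$, that is,
\[
\Theta(t)=e^{-a\Lambda_1}\,e^{4(t-s)^{1/\gamma}\Lambda_1}\theta(t)
\quad\text{with}\quad a\ge\kappa_0t^{1/\gamma}.
\]
This gives \eqref{G} and, by \eqref{smooth}, \eqref{K}. \epf

\section{Critical case: Proof of Theorem \ref{thm:crit}}\label{sec:5}

Apply Proposition \ref{prop:main} with $\gamma=1$, $T=\infty$ and $f=u_0$. The
first two bounds in \eqref{concl} give \eqref{c1} and \eqref{c2}. The case
$p=q=2$ gives \eqref{c3}, since $\dot H^1=\dot B^1_{2,2}$ and
\[
\sum_j2^{3j}\int_0^\infty\|\Delta_j\Theta\|_2^2\,dt\le\sum_j2^{2j}E_j(\Theta)^2 .
\]
If $\theta_0$ satisfies the normalization $S_j\theta_0\to0$ as $j\to-\infty$ used
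in \cite{BBT}, then so does $\Theta(t)$. Indeed, it is the convolution of
$\theta_0$ with an integrable kernel, plus a series of dyadic blocks that
converges absolutely in $L^\infty$. \epf

\section{Dependence on the data: Proof of Proposition \ref{prop:ex}}\label{sec:6}

Here $1<\sigma<2$. We let a radial vortex wind up a small oscillation. This is
the norm inflation mechanism of C\'ordoba and Mart\'inez-Zoroa \cite{CM}; see
\cite{GL} for norm inflation when $\gamma=1$.

Use polar coordinates $(\rho,\varphi)$. Let $\bar\theta\ge0$ be smooth, radial,
nonzero and supported in the unit disc, and let $\psi=\Lambda^{-1}\bar\theta$.
Then $\Rp\bar\theta\cdot\nabla=\Omega(\rho)\partial_\varphi$ with
$\Omega=\psi'/\rho$. As $\psi$ is positive and tends to $0$ at infinity, $\Omega$
is not constant on $\rho>1$. Choose a real radial
$\zeta\in C_c^\infty(\{\rho>1\})$ with $\zeta\Omega'\not\equiv0$, and for integers
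$N$ put
\[
\Phi=\varphi-t\Omega(\rho),\qquad Z=\zeta\cos(N\Phi),\qquad \omega=\bar\theta+N^{-\sigma}Z .
\]
Since $\|\Delta_jZ(0)\|_p\lesssim\min(1,N^22^{-2j})$, we have
$\|\omega(0)\|_{\dot B^\sigma_{p,q}}\lesssim1$ uniformly in $N$.

Fix $L\ge1$ and let $N\to\infty$. On $[0,L]$, the gradient $\nabla\omega$ stays
bounded, and
\[
\omega_t+\Rp\omega\cdot\nabla\omega+N^{-3}\Lambda^\gamma\omega
=N^{-\sigma}\Rp Z\cdot\nabla\bar\theta+N^{-2\sigma}\Rp Z\cdot\nabla Z+N^{-3}\Lambda^\gamma\omega .
\]
In $L^2$ the three terms on the right are $O(N^{-\sigma-1})$, $O(N^{1-2\sigma})$
and $O(N^{-\sigma-1})$. For the first, the supports of $\zeta$ and $\bar\theta$
are disjoint, so we may integrate by parts in $\varphi$ against the Riesz kernel.
All three terms are thus $o(N^{-\sigma})$.

Let $\theta$ solve \eqref{qg} with $\theta_0=N^3\omega(0)$. It remains in every
$H^k$ \cite{CW}. The function $\vartheta(t)=N^{-3}\theta(N^{-3}t)$ solves
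\eqref{qg} with dissipation $N^{-3}\Lambda^\gamma$. The energy estimate for the
difference reads
\[
\frac d{dt}\|\vartheta-\omega\|_2\le\|\nabla\omega\|_\infty\|\vartheta-\omega\|_2+o(N^{-\sigma}),
\]
and so $\|\vartheta(L)-\omega(L)\|_2=o(N^{-\sigma})$.

Let $h=e_1/(NL)$ and $\delta_hf=2f-f(\cdot+h)-f(\cdot-h)$. At time $L$, Taylor's
formula gives $\delta_h\bar\theta=O(N^{-2})$ and
$\delta_hZ=2\big(1-\cos(\partial_1\Phi/L)\big)Z+O(N^{-1})$. By the
Riemann--Lebesgue lemma in $\varphi$,
\[
\lim_{N\to\infty}N^\sigma\int Z(L)\,\delta_h\vartheta(L)\,dx
=\int\big(1-\cos(\partial_1\Phi(L)/L)\big)\zeta^2dx .
\]
As $L\to\infty$, the right-hand side tends to
$\int(1-\cos\partial_1\Omega)\zeta^2dx>0$. On the other hand,
\[
N^\sigma\|\delta_h\vartheta\|_p\lesssim N^\sigma\sum_j\min(1,2^j|h|)^2\|\Delta_j\vartheta\|_p
\lesssim L^{-\sigma}\|\vartheta\|_{\dot B^\sigma_{p,q}},
\]
with constants independent of $L$ and $N$. Since $|Z|\le|\zeta|$, H\"older's
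inequality gives $\|\vartheta(L)\|_{\dot B^\sigma_{p,q}}\gtrsim L^\sigma$ for
large $L$ and $N\ge N(L)$. Hence
$\|\theta(L/N^3)\|_{\dot B^\sigma_{p,q}}\gtrsim L^\sigma\|\theta_0\|_{\dot B^\sigma_{p,q}}$.
Choosing $L$ large and then $N$ large proves the proposition. \epf

\end{document}
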